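\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Nearly Tight FPT Time Approximation for $k$-Median\\ When Every Point Can Be a Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the supplier setting, the best approximation ratios achievable in FPT time are known for $k$-median, $k$-means and top-$cn$ norm $k$-clustering. They are not known for the classical versions of these problems, in which every input point may be a center. For classical $k$-median, the FPT threshold was only known to lie between $1+1/e\approx1.368$ and $1.546$.

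We show that it lies between $29/20$ and $3/2$. The lower bound assumes the Parameterized Inapproximability Hypothesis, which follows from ETH. The same reduction shows that approximating classical $k$-median within any factor below $29/20$ is NP-hard. This improves both the long-standing NP-hardness factor $1+1/e$ and the Unique Games hardness factor $1.416$. For classical $k$-means we narrow the range of the FPT threshold from $[1+3/e,\,1+8/e]$ to $[227/92,\,3]$. For the top-$cn$ norm with $c\le9/20$ we show that the threshold is exactly $2$.

Both bounds for $k$-median rest on one observation: a point whose cluster cannot be identified is a useful center for two clusters at once.
\end{abstract}

\section{Introduction}

In the classical $k$-median problem, we are given an $n$-point metric space $(V,d)$ and an integer $k$. We choose a set $S\subseteq V$ of at most $k$ centers to minimize $\sum_{j\in V}d(j,S)$. Squaring the distances gives metric $k$-means. Summing only the $cn$ largest distances gives top-$cn$ norm $k$-clustering. In the \emph{supplier} versions of these problems, the centers must come from a separate set of facilities.

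The supplier versions are well understood in FPT time, that is, in time $g(k)\cdot\poly(n)$. Cohen-Addad, Gupta, Kumar, Lee and Li \cite{CGKLL} found the tight ratios $1+2/e$ for $k$-median and $1+8/e$ for $k$-means. Dai, Li and Peng \cite{DLP} achieved the tight ratio $\min\{3,1+\frac2{ec}\}$ for the top-$cn$ norm.

All the matching lower bounds use the fact that a client cannot be opened. They start from a coverage instance, in which a covered element pays $1$ and an uncovered element pays $3$. If elements can be opened, the argument only shows that an uncovered element pays $2$. The hardness factors then drop to $1+1/e$ for $k$-median and $1+3/e$ for $k$-means \cite{GK,JMS,CGKLL}; see also the survey \cite{FKLM}.

Anand and Lee \cite{AL} proved that the classical problem is indeed easier, by giving an FPT time $1.546$-approximation for it. They also proved a hardness factor of $1.416$ for polynomial time algorithms under the Unique Games Conjecture. Their lower bound does not apply to FPT time algorithms, so the FPT threshold could still have been $1+1/e$.

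\subsection{Our Results}

From now on, all problems are the classical versions. Our first result is an algorithm.

\begin{theorem}\label{thm:median}
For every $\eps>0$, there is a randomized $(\frac32+\eps)$-approximation algorithm for $k$-median with running time $2^{O((k/\eps)^2)}\cdot\poly(n)$.
\end{theorem}

Our second result shows that this ratio is within $1/20$ of the best possible. It uses the Parameterized Inapproximability Hypothesis (PIH) \cite{LRSZ}, which is implied by the Exponential Time Hypothesis \cite{GLRSW}.

\begin{theorem}\label{thm:hard}
Let $\gamma=\frac{29}{20}$ for $k$-median, $\gamma=\frac{227}{92}$ for $k$-means, and $\gamma=\min\{2,1+\frac9{20c}\}$ for the top-$cn$ norm with a constant $c\in(0,1]$. For every $\eps>0$, it is NP-hard to approximate the problem within $\gamma-\eps$. Assuming PIH, it has no $(\gamma-\eps)$-approximation in FPT time.
\end{theorem}

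As usual, randomized algorithms are ruled out under the randomized forms of the assumptions. Simpler algorithms give upper bounds for the other two objectives.

\begin{theorem}\label{thm:other}
In randomized FPT time, one can compute a $3$-approximation for $k$-means, and a $(2+\eps)$-approximation for top-$cn$ norm $k$-clustering for all constants $c\in(0,1]$ and $\eps>0$.
\end{theorem}

The table compares these bounds on the FPT threshold with the best earlier bounds we know of.
\begin{center}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{lower bound} & \multicolumn{2}{c}{upper bound}\\
 & earlier & new & new & earlier\\\hline
$k$-median & $1+1/e\approx1.368$ & $1.45$ & $1.5$ & $1.546$\\
$k$-means & $1+3/e\approx2.104$ & $227/92\approx2.467$ & $3$ & $1+8/e\approx3.943$
\end{tabular}
\end{center}
For the top-$cn$ norm with $c\le9/20$, our two bounds meet at $2$. For $k$-median and $k$-means we fall short of the exact thresholds. In particular, we leave open whether $29/20$ is achievable.

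\subsection{Our Techniques}

\paragraph{Overview of the Hardness of Approximation}
We use a two-prover set system in the style of Lund and Yannakakis \cite{LY} and Feige \cite{Feige}. The sets are divided into $k$ classes. Each element is associated with two classes and lies in about half of the sets of each. Using more provers would make coverage harder, but it would also make an opened element useful to more classes. Anand and Lee \cite{AL} control the same trade-off by bounding the number of sets that contain an element. We only bound the number of classes, which allows perfect completeness, large alphabets and small $k$.

Suppose a solution spends a $p$ fraction of its centers on elements. It brings a $2p$ fraction of the classes within distance $2$ of a center, and it leaves a $p$ fraction of the classes without an open set. In a no-instance, one expects an average cost of
\[
1+\Big(\frac{1+p}2\Big)^2+\Big(\frac{1-2p}2\Big)^2 .
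\]
The minimum is $29/20$, attained at $p=1/5$. We prove that no solution does better.

\paragraph{Overview of the $(\frac32+\eps)$-Approximation}
Following \cite{CGKLL}, we guess a leader and a radius for each optimum cluster. Following \cite{AL,DLP}, we solve an LP that picks one center from each resulting ball. The algorithm of \cite{AL} then replaces each chosen center by its leader with constant probability. That spends one center to help one cluster. The hard instance suggests spending one center to help two.

We arrange for this as follows. The LP may connect a point $j$ cheaply to cluster $i$ only if $j$ would itself be a good substitute center for the unknown cluster $i$. A coreset has only polylogarithmically many points, so $O(\log\log n)$ guessed witnesses per cluster decide this for all $j$ simultaneously. A point that the LP splits between two clusters is then a substitute for both.

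We pair the clusters greedily according to their best common substitute. The two centers of a pair are sampled jointly, and with probability $2/5$ one of them is replaced by the substitute. A weighted AM--GM inequality separates the contributions of different groups to a point's cost. The greedy order bounds the total loss from clusters that were paired badly or not at all.

\subsection{Other Related Work}
For polynomial time, ratios below $2$ for supplier $k$-median were recently obtained in \cite{Buhai,Byrka}. A preprint of OpenAI \cite{OpenAI} claims the optimal supplier ratio $1+2/e+\eps$. These algorithms also apply to the classical problem, and none of our proofs depends on them. Our witness sets are $\eps$-nets \cite{HW}. Describing an unknown center by guessed distances to a few points also appears in the approximation schemes of Abbasi et al.\ \cite{Abbasi}.

\paragraph{Organization}
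Section~\ref{sec:prelim} states the known results we use. We prove Theorem~\ref{thm:median} in Section~\ref{sec:alg}, Theorem~\ref{thm:hard} in Section~\ref{sec:hard}, and Theorem~\ref{thm:other} in Section~\ref{sec:other}. Appendix~\ref{app:numeric} verifies some inequalities in one variable.

\section{Preliminaries}\label{sec:prelim}

We write $(a)^+=\max\{a,0\}$ and $d(j,S)=\min_{f\in S}d(j,f)$. For weights $w$, we write $w(A)=\sum_{j\in A}w_j$. The optimum value is $\opt$. We assume that $n>k$, so that $\opt>0$, and that $1/\eps$ is a sufficiently large integer.

\subsection{Coresets}

\begin{theorem}[\cite{Chen}]\label{thm:coreset}
Let $z\in\{1,2\}$. In randomized polynomial time one can compute a set $C\subseteq V$ of size $m\le\poly(k,1/\eps,\log n)$ and positive weights $w$ with $w(C)=n$ such that the following holds with high probability. For every nonempty $S\subseteq V$ with $|S|\le k$,
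\[
\sum_{j\in C}w_j\,d(j,S)^z\in(1\pm\eps)\sum_{j\in V}d(j,S)^z .
\]
\end{theorem}

\subsection{Label Cover}

\begin{definition}
A \emph{label cover} instance consists of a simple bipartite graph $(U,W,E)$ without isolated vertices in which all vertices of $U$ have the same degree, alphabets $\Sigma_U$ and $\Sigma_W$, and a map $\pi_{uv}:\Sigma_U\to\Sigma_W$ for every edge $uv\in E$ with $u\in U$ and $v\in W$. A labeling satisfies $uv$ if $\pi_{uv}$ maps the label of $u$ to the label of $v$. The \emph{value} is the largest fraction of edges satisfied by a labeling.
\end{definition}

PIH asserts that there is an $\eta>0$ for which no FPT algorithm distinguishes satisfiable 2-CSP instances from those of value at most $1-\eta$. The parameter is the number of variables.

\begin{theorem}[\cite{ALMSS,Raz,Rao}]\label{thm:lc}
Fix $\delta>0$, and consider distinguishing label cover instances of value $1$ from those of value at most $\delta$.
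\begin{enumerate}
\item[(a)] This is NP-hard, even when all degrees are bounded by a constant depending on $\delta$.
\item[(b)] Assuming PIH, it cannot be done in FPT time with parameter $|E|$.
\end{enumerate}
\end{theorem}

For (b), take the constraint-versus-variable game of the 2-CSP and repeat it in parallel. By Rao's theorem \cite{Rao}, the number of repetitions needed depends only on $\eta$ and $\delta$.

\section{FPT Time $(\frac32+\eps)$-Approximation for $k$-Median}\label{sec:alg}

In this section we prove Theorem~\ref{thm:median}, using Algorithm~\ref{alg:main}. The actual algorithm tries all possible guesses and returns the cheapest solution found. In the analysis, we assume that the coreset is valid and that all guesses are correct.

\begin{algorithm}[h]
\caption{$(\frac32+\eps)$-Approximation for $k$-Median}\label{alg:main}
\begin{algorithmic}[1]
\State compute a coreset $(C,w)$ using Theorem~\ref{thm:coreset}
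\State guess a leader $\ell_i$ and a radius $r_i$ for each optimum cluster $i$
\State guess the witnesses of each cluster $i$, and compute its profile $g_i$
\State partition the clusters into groups of size $1$ or $2$, each with a substitute
\State solve LP~\eqref{lp}
\State round the LP solution independently in each group
\end{algorithmic}
\end{algorithm}

\subsection{Steps 2 and 3 of Algorithm~\ref{alg:main}: Guessing Leaders, Radii and Witnesses}

Let $O=\{o_1,\dots,o_k\}$ be an optimum solution of the original instance. Partition $C$ into clusters $C_1,\dots,C_k$ by assigning each point to a nearest center. We discard centers with empty clusters and guess how many remain. Thus we may assume that every $C_i$ is nonempty. We also guess $\Delta=\max_{j\in V}d(j,O)$, which satisfies $0<\Delta\le\opt$.

The \emph{leader} $\ell_i$ is a point of $C_i$ closest to $o_i$. The \emph{radius} $r_i$ is the smallest number of the form $(1+\eps)^q\eps\Delta/n$, with $q\in\mathbb Z_{\ge0}$, that is at least $d(\ell_i,o_i)$. Hence
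\begin{equation}\label{eq:radius}
0<r_i\le\max\{(1+\eps)d(j,o_i),\ \eps\Delta/n\}\qquad\text{for all }j\in C_i .
\end{equation}
Let $F_i=\{f\in V:d(f,\ell_i)\le r_i\}$. Then $o_i\in F_i$, and $F_i$ has diameter at most $2r_i$.

Let $s=\lceil\eps^{-1}\ln m\rceil+1$. We guess a set $R_i\subseteq C_i$ of at most $s$ \emph{witnesses}, specified in the next lemma. For each $j\in R_i$ we also guess a number
\[
b_{ij}\in[d(j,o_i),\ d(j,o_i)+\eps r_i].
\]
Since $|d(j,o_i)-d(j,\ell_i)|\le r_i$, we can take $b_{ij}=d(j,\ell_i)+q\eps r_i$ for an integer $q$ with $|q|\le1/\eps$. The \emph{profile} of cluster $i$ is the function
\[
g_i(t)=\max\Big\{r_i,\ \ d(t,\ell_i)-r_i,\ \ \max_{j\in R_i}\big(d(t,j)-b_{ij}\big)\Big\},\qquad t\in C.
\]
It estimates the extra distance that the points of $C_i$ travel if $o_i$ is replaced by $t$.

\begin{lemma}\label{lem:profile}
There is a choice of $R_i$ such that, for every $t\in C$,
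\begin{enumerate}
\item[(a)] $g_i(t)\le\max\{r_i,d(t,o_i)\}$, and
\item[(b)] $\sum_{j\in C_i}w_j\big(d(j,t)-d(j,o_i)-g_i(t)\big)^+\le3\eps r_i\,w(C_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds for any $R_i$, by the triangle inequality and the bounds $r_i\ge d(\ell_i,o_i)$ and $b_{ij}\ge d(j,o_i)$.

For (b), let $e_t(j)=d(j,t)-d(j,o_i)$. Sort $C_i$ in non-increasing order of $e_t$, and let $B_t$ be the shortest prefix of weight at least $\eps w(C_i)$. Draw $s$ points of $C_i$ independently, with probabilities proportional to $w$. The probability that they miss some $B_t$ is at most $m(1-\eps)^s<1$. So we can choose $R_i$ to intersect every $B_t$.

Fix $t$ and a point $j^*\in R_i\cap B_t$. Then $g_i(t)\ge e_t(j^*)-\eps r_i$. Therefore the points with $e_t(j)\le e_t(j^*)$ contribute at most $\eps r_iw(C_i)$ to the sum. The remaining points precede $j^*$, so their total weight is less than $\eps w(C_i)$. Each of them satisfies
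\[
e_t(j)\le d(t,o_i)\le d(t,\ell_i)+r_i\le g_i(t)+2r_i .
\]
Together they contribute at most $2\eps r_iw(C_i)$.
\end{proof}

\subsection{Step 4 of Algorithm~\ref{alg:main}: Pairing the Clusters}

For $t\in C$ and distinct $i,i'\in[k]$, the \emph{level} of $(t,i,i')$ is $\max\{g_i(t)/r_i,\ g_{i'}(t)/r_{i'}\}$. Levels are at least $1$.

Initially all clusters are unpaired. As long as there is a triple $(t,i,i')$ of level less than $6/5$ with $i$ and $i'$ both unpaired, we take such a triple of minimum level $\mu$. We create the group $G=\{i,i'\}$ with \emph{substitute} $t_G=t$, and we set
\[
\mu_i=\mu_{i'}=\mu,\qquad\rho_i=\mu r_i,\qquad\rho_{i'}=\mu r_{i'} .
\]
At the end, each unpaired cluster $i$ forms a group $G=\{i\}$ with $t_G=\ell_i$, $\mu_i=6/5$ and $\rho_i=r_i$.

\begin{lemma}\label{lem:greedy}
For every $j\in C$, we have $\sum_{i\in[k]}\big(\mu_i-g_i(j)/r_i\big)^+\le\frac15$.
\end{lemma}
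\begin{proof}
The summands are the lengths of the possibly empty intervals $[g_i(j)/r_i,\mu_i)\subseteq[1,6/5)$. We show that these intervals are pairwise disjoint.

Suppose the intervals of $i\ne i'$ intersect. Then the level of $(j,i,i')$ is less than $\min\{\mu_i,\mu_{i'}\}\le6/5$. If neither cluster is ever paired, the procedure could not have stopped. Otherwise, consider the first iteration that pairs one of them. The triple chosen there has level $\mu_i$ or $\mu_{i'}$. But $(j,i,i')$ was available and has a smaller level, a contradiction.
\end{proof}

\subsection{Steps 5 and 6 of Algorithm~\ref{alg:main}: Solving and Rounding the LP}

A \emph{configuration} of a group $G$ is a tuple $\phi\in\prod_{i\in G}F_i$. Each group has at most $n^2$ configurations. For $j\in C$, $i\in G$ and $f\in F_i$, define the connection cost
\[
c(j,i,f)=\max\{d(j,f),\ g_i(j),\ d(j,t_G)-\rho_i\}.
\]
The variable $y_{G,\phi}$ indicates that $G$ uses configuration $\phi$. For $i\in G$, the variable $x_{j,i,\phi}$ indicates that, in addition, $j$ is connected to $\phi_i$. The LP is
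\begin{align}
\min\quad&\sum_{j,i,\phi}w_j\,c(j,i,\phi_i)\,x_{j,i,\phi}\label{lp}\\
\text{s.t.}\quad&\sum_\phi y_{G,\phi}=1\ \ \forall G,\qquad
\sum_{i\in G}x_{j,i,\phi}\le y_{G,\phi}\ \ \forall j,G,\phi,\qquad
\sum_{i,\phi}x_{j,i,\phi}=1\ \ \forall j,\qquad x,y\ge0.\nonumber
\end{align}

\begin{lemma}\label{lem:lp}
The value of LP~\eqref{lp} is at most $(1+O(\eps))\opt$.
\end{lemma}
\begin{proof}
Give each group $G$ the configuration $(o_i)_{i\in G}$, and connect each $j\in C_i$ to $o_i$. By Lemma~\ref{lem:profile}(a),
\[
c(j,i,o_i)\le\max\{r_i,d(j,o_i)\}+\big(d(j,t_G)-d(j,o_i)-\rho_i\big)^+ .
\]
By \eqref{eq:radius} and Theorem~\ref{thm:coreset}, the weighted sum of the first terms is at most $(1+\eps)^2\opt+\eps\Delta$. The same bound holds for $\sum_ir_iw(C_i)$.

If $G=\{i\}$, the second term is zero by the triangle inequality. If $G$ is a pair, then $\rho_i\ge g_i(t_G)$. In that case Lemma~\ref{lem:profile}(b) bounds the weighted sum of the second terms over $C_i$ by $3\eps r_iw(C_i)$.
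\end{proof}

Set $p=1/5$. Independently for every group $G$, we round as follows.
\begin{enumerate}
\item Draw a configuration $\phi$ with probability $y_{G,\phi}$.
\item Independently of $\phi$, with probability $p|G|$, pick a uniformly random $i\in G$ and \emph{replace} $\phi_i$ by $t_G$.
\item Open the resulting points.
\end{enumerate}
The set $S$ of open points has size at most $k$. Each cluster has its center replaced with probability exactly $p$.

\subsection{Analysis of Cost}

Fix $j\in C$. An \emph{atom} is a pair $a=(i,\phi)$ with $x_a:=x_{j,i,\phi}>0$. Its cost is $c_a=c(j,i,\phi_i)\ge g_i(j)\ge r_i$. Let $X_G$ be the sum of $x_a$ over the atoms of group $G$. We ignore groups with $X_G=0$. Note that $\sum_GX_G=1$.

For an atom $a=(i,\phi)$ of $G$, let $h_a=1/X_G\ge1$ and
\[
P_a(\tau)=\begin{cases}
1&\text{if }\tau<c_a,\\
1-(1-p)X_G&\text{if }c_a\le\tau<c_a+\rho_i,\\
(1-p|G|)(1-X_G)&\text{if }c_a+\rho_i\le\tau<c_a+2r_i,\\
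0&\text{if }\tau\ge c_a+2r_i .
\end{cases}
\]

\begin{lemma}\label{lem:tail}
We always have $d(j,S)\le3\min_ac_a$. Moreover, for every $\tau\ge0$,
\[
\Pr[d(j,S)>\tau]\le\sum_ax_a\,P_a(\tau)^{h_a}.
\]
\end{lemma}
\begin{proof}
Let $D_G$ be the distance from $j$ to the points opened by $G$, and let $a=(i,\phi)$ be any atom of $G$. If $G$ makes a replacement, then $t_G$ is open and $D_G\le c_a+\rho_i$. Otherwise some point of $F_i$ is open. That point is within $2r_i$ of $\phi_i$, so $D_G\le c_a+2r_i$. Since $\rho_i\le2r_i\le2c_a$, the first claim follows.

For the second claim we add some randomness to the analysis. When $G$ draws $\phi$, we \emph{mark} at most one atom, marking $(i,\phi)$ with probability $x_{j,i,\phi}/y_{G,\phi}$. Overall, each atom $a$ is marked with probability $x_a$. Let $A$ be the marked atom if there is one. Otherwise, draw $A$ from the atoms of $G$ with probabilities $x_a/X_G$.

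Then $\Pr[A=a]=x_a/X_G$. Conditioned on $A=a$, the atom is marked with probability $X_G$, independently of the replacement step. If $a=(i,\phi)$ is marked and $\phi_i$ is not replaced, then $D_G\le c_a$. Together with the bounds of the first paragraph, this gives $\Pr[D_G>\tau\mid A=a]\le P_a(\tau)$.

Let $Q_G=\Pr[D_G>\tau]$. We use the independence of the groups, the weighted AM--GM inequality, and the convexity of $u\mapsto u^{1/X_G}$, in this order:
\[
\Pr[d(j,S)>\tau]\le\prod_GQ_G\le\sum_GX_G\,Q_G^{1/X_G}\le\sum_GX_G\sum_{a\text{ of }G}\frac{x_a}{X_G}P_a(\tau)^{h_a}.\qedhere
\]
\end{proof}

The two nontrivial values of $P_a(\tau)^{h_a}$ are $N(h_a)$ and $M_{|G|}(h_a)$, where
\[
N(h)=\Big(1-\frac{0.8}h\Big)^h,\qquad M_1(h)=0.8^h\Big(1-\frac1h\Big)^h,\qquad M_2(h)=0.6^h\Big(1-\frac1h\Big)^h .
\]
Clearly $M_2\le M_1\le N\le e^{-0.8}<0.45$. The following lemma is proved in Appendix~\ref{app:numeric}.

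\begin{lemma}\label{lem:numeric}
Let $\sigma=0.035$. For every real $h\ge1$,
\begin{enumerate}
\item[(a)] $N(h)+M_2(h)\le\frac12-\sigma$,
\item[(b)] $1.5\big(1.2N(h)+0.8M_2(h)-\frac12\big)\le\sigma(h-1)$,
\item[(c)] $N(h)+M_1(h)\le1.2\big(\frac12-\sigma\big)$,
\item[(d)] $N(h)+M_1(h)\le\frac12+\sigma(h-1)$,
\item[(e)] $3(1-0.6/h)^h+5M_2(h)\le1.98$.
\end{enumerate}
\end{lemma}

Scale the distances so that $\min_ac_a=1$. For an atom $a=(i,\phi)$, define
\[
I_a=\int_0^3P_a(\tau)^{h_a}\,\mathrm d\tau,\qquad\lambda_a=5\Big(\mu_i-\frac{c_a}{r_i}\Big)^+\in[0,1].
\]
Lemma~\ref{lem:tail} gives $\E[d(j,S)]\le\sum_ax_aI_a$. The number $\lambda_a$ measures how badly cluster $i$ was paired from the viewpoint of $j$. The main lemma says that each atom beats the ratio $3/2$ by $\sigma$, apart from a loss proportional to $\lambda_a$.

\begin{lemma}\label{lem:atom}
Every atom $a$ satisfies $I_a\le\frac32c_a-\sigma+\sigma h_a\lambda_a$.
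\end{lemma}
\begin{proof}
We drop the subscripts $a$ and $i$ and the argument $h$. The claim is equivalent to
\begin{equation}\label{eq:goal}
I-\tfrac32c\le(1-\lambda)\cdot(-\sigma)+\lambda\cdot\sigma(h-1).
\end{equation}
The right side is at least $-\sigma$. If $c\ge1.5$, then $I\le c+0.45(3-c)^+\le1.45c$, and \eqref{eq:goal} follows. So assume $1\le c<1.5$.

\emph{Case 1: the group is a pair.} We have $r\le c$ and $\rho=\mu r\le c+\lambda r/5\le(1+\lambda/5)c$. Therefore
\[
I-c\le\rho(N-M_2)+2rM_2\le(1-\lambda)\,c\,(N+M_2)+\lambda\,c\,(1.2N+0.8M_2).
\]
Subtract $c/2$ from both sides. Lemma~\ref{lem:numeric}(a) and $c\ge1$ give $c(N+M_2-\frac12)\le-\sigma$. Lemma~\ref{lem:numeric}(b), together with $c<1.5$ and $h\ge1$, gives $c(1.2N+0.8M_2-\frac12)\le\sigma(h-1)$. This proves \eqref{eq:goal}.

\emph{Case 2: the group is a single cluster.} Here $\rho=r$ and $\mu=1.2$. Let $\theta=c/r\ge1$ and $K=N+M_1$.

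If $\theta\ge1.2$, then $I-c\le rK\le(\frac12-\sigma)c$ by Lemma~\ref{lem:numeric}(c), and \eqref{eq:goal} follows.

Otherwise $\theta=(1-\lambda)\cdot1.2+\lambda\cdot1$. Since $c+r<3$, we have
\[
I-\tfrac32c=\frac c\theta N+M_1\min\Big\{\frac c\theta,\ 3-c-\frac c\theta\Big\}-\frac c2 .
\]
Fix $\theta$ and view the right side as a function of $c\ge1$. Up to $c=3\theta/(\theta+2)$ it equals $c(K/\theta-\frac12)$. Beyond that point it decreases, because $N<\frac12$. Hence it is at most
\[
\Psi(\theta):=\max\Big\{\frac K\theta-\frac12,\ \ \frac{3\theta}{\theta+2}\Big(\frac K\theta-\frac12\Big)\Big\}.
\]
The second expression equals $\frac{3K+3}{\theta+2}-\frac32$, so $\Psi$ is convex. Parts (c) and (d) of Lemma~\ref{lem:numeric} give $\Psi(1.2)\le-\sigma$ and $\Psi(1)=K-\frac12\le\sigma(h-1)$. Now \eqref{eq:goal} follows from convexity.
\end{proof}

The atoms of a fixed cluster $i$ satisfy $\sum x_ah_a\le1$ and $c_a\ge g_i(j)$. So Lemma~\ref{lem:greedy} gives
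\[
\sum_ax_ah_a\lambda_a\le5\sum_{i\in[k]}\Big(\mu_i-\frac{g_i(j)}{r_i}\Big)^+\le1 .
\]
Combining this with Lemma~\ref{lem:atom} and $\sum_ax_a=1$, we obtain
\[
\E[d(j,S)]\le\frac32\sum_ax_ac_a-\sigma+\sigma\sum_ax_ah_a\lambda_a\le\frac32\sum_ax_ac_a .
\]
The resulting inequality is unaffected by the scaling. We sum it over $j\in C$ with weights $w_j$, and apply Lemma~\ref{lem:lp} and Theorem~\ref{thm:coreset}. The expected cost of $S$ on $V$ is at most $(\frac32+O(\eps))\opt$.

By Markov's inequality, the best of $O(\eps^{-1}\log n)$ independent roundings also costs at most $(\frac32+O(\eps))\opt$, with high probability. Rescaling $\eps$ gives the ratio in Theorem~\ref{thm:median}.

\subsection{Analysis of Runtime}

Each guess is processed in polynomial time. There are at most $kn^2$ choices for $\Delta$ and the number of nonempty clusters. For each cluster, there are $m$ choices for the leader and $O(\eps^{-1}\log(n/\eps))$ for the radius. There are at most $(3m/\eps)^s$ choices for its witnesses and their numbers $b_{ij}$.

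Let $L=\log(k/\eps)+\log\log n$. Then $\log m=O(L)$ and $s=O(L/\eps)$, so the number of guesses is $n^2\cdot2^{O(kL^2/\eps)}$. Finally,
\[
(k/\eps)(\log\log n)^2\le(k/\eps)^2+(\log\log n)^4\le(k/\eps)^2+O(\log n).
\]
The running time is therefore $2^{O((k/\eps)^2)}\poly(n)$. This completes the proof of Theorem~\ref{thm:median}.

\section{Hardness of Approximation}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard}. We fix a small $\delta>0$ and a label cover instance from Theorem~\ref{thm:lc}.

\subsection{The Reduction}

Let $\mathcal H$ be a $4$-wise independent family of functions $\Sigma_W\to\{0,1\}$, of size $O(|\Sigma_W|^4)$. For example, embed $\Sigma_W$ in a finite field of characteristic $2$, and take one output bit of each polynomial of degree at most $3$. Let $D$ be the maximum degree in $W$, and let $Q=\lceil|U||\Sigma_U|/\delta\rceil$.

We set $k=|U|$ and create two kinds of points.
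\begin{itemize}
\item For each $u\in U$ and $a\in\Sigma_U$, there is a \emph{label point} $(u,a)$.
\item For each $v\in W$, each ordered pair $(u,u')$ of neighbors of $v$ (possibly equal), and each $\psi\in\mathcal H$, there are $Q\cdot D!/\deg(v)$ \emph{elements} of type $(v,u,u',\psi)$. We call $u$ and $u'$ the \emph{ends} of such an element.
\end{itemize}
Let $n'$ be the number of elements. Both $k$ and the number of label points are at most $\delta n'$.

The type of a uniformly random element is distributed as follows. The vertex $v$ is chosen with probability proportional to its degree. Then $u$ and $u'$ are independent uniform neighbors of $v$, and $\psi$ is uniform in $\mathcal H$. Since all degrees in $U$ are equal, $u$ is uniform in $U$.

An element of type $(v,u,u',\psi)$ is \emph{covered} by every label point $(u,a)$ with $\psi(\pi_{uv}(a))=0$, and by every label point $(u',a)$ with $\psi(\pi_{u'v}(a))=1$. Distances between distinct points are defined as follows.
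\begin{itemize}
\item A label point is at distance $1$ from the elements it covers, and $3$ from all other elements.
\item Two label points are at distance $2$.
\item Two elements are at distance $2$ if they have a common end, and $3$ otherwise.
\end{itemize}
The triangle inequality could only fail on a triangle with sides $1,1,3$. But two points at distance $1$ from a third point are either two label points, or two elements with a common end. In both cases they are at distance $2$. So $d$ is a metric.

The reduction takes polynomial time when $D$ is a constant. In general it takes FPT time in the parameter $|E|$, and $k\le|E|$.

\subsection{Completeness and Soundness}

\begin{lemma}\label{lem:yes}
If the value is $1$, there are $k$ centers that are within distance $1$ of every element and within distance $2$ of every label point.
\end{lemma}
\begin{proof}
Take a labeling that satisfies all edges, and open $(u,a_u)$ for each $u\in U$, where $a_u$ is the label of $u$. For an element of type $(v,u,u',\psi)$, we have $\pi_{uv}(a_u)=\pi_{u'v}(a_{u'})$. If $\psi$ maps this label to $0$, then $(u,a_u)$ covers the element. Otherwise $(u',a_{u'})$ does.
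\end{proof}

\begin{lemma}\label{lem:no}
Suppose the value is at most $\delta$, and let $S$ be any set of at most $k$ points. Let $q_t$ be the fraction of elements at distance at least $t$ from $S$. Then there are $\alpha,\beta\ge0$ with $2\alpha+\beta\ge\frac32$ such that
\[
q_1\ge1-\delta,\qquad q_2\ge\alpha^2-5\delta,\qquad q_3\ge\beta^2-4\delta .
\]
\end{lemma}
\begin{proof}
Let $L_u=\{a:(u,a)\in S\}$, and let $T\subseteq U$ be the set of ends of the elements in $S$. An element has at most two ends, so
\begin{equation}\label{eq:budget}
\sum_{u\in U}|L_u|+\tfrac12|T|\le|U| .
\end{equation}
Define $\alpha_u=2^{-|L_u|}$ if $|L_u|\le2$, and $\alpha_u=0$ otherwise. Define $\beta_u=\alpha_u$ if $u\notin T$, and $\beta_u=0$ otherwise. Let $\alpha$ and $\beta$ be their averages over $U$. We claim that every $u$ satisfies
\[
2\alpha_u+\beta_u+|L_u|+\tfrac12\mathbf 1[u\in T]\ge\tfrac52 .
\]
If $u\notin T$, the left side is $3,\frac52,\frac{11}4$ for $|L_u|=0,1,2$, and it is at least $3$ for longer lists. If $u\in T$, it is $\frac52$ for $|L_u|\in\{0,1\}$, and it is at least $\frac52$ for longer lists. Averaging over $u$ and using \eqref{eq:budget} gives $2\alpha+\beta\ge\frac32$.

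Say that $(v,u,u')$ \emph{collides} if $|L_u|,|L_{u'}|\le2$ and $\pi_{uv}(L_u)\cap\pi_{u'v}(L_{u'})\ne\emptyset$. We show that the triple of a random element collides with probability at most $4\delta$.

Give each $u$ an independent uniformly random label $a_u\in L_u$, or an arbitrary label if $L_u=\emptyset$. A colliding triple satisfies $\pi_{uv}(a_u)=\pi_{u'v}(a_{u'})$ with probability at least $1/4$. Now fix any labeling of $U$, and let $f_v(b)$ be the fraction of neighbors $u$ of $v$ with $\pi_{uv}(a_u)=b$. A random triple satisfies the equality with probability
\[
\E_v\sum_bf_v(b)^2\le\E_v\max_bf_v(b)\le\delta .
\]
The last inequality holds because $\E_v\max_bf_v(b)$ is the fraction of edges satisfied when every $v$ receives its best label. This proves the bound $4\delta$.

Consider a triple that does not collide and has $|L_u|,|L_{u'}|\le2$. No label point of $S$ covers the element if $\psi$ is $1$ on $\pi_{uv}(L_u)$ and $0$ on $\pi_{u'v}(L_{u'})$. These two sets are disjoint and have at most four labels in total. So this happens with probability at least $\alpha_u\alpha_{u'}$ over $\psi$. The same bound holds trivially if one of the lists is longer.

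Therefore the fraction of uncovered elements is at least
\[
\E[\alpha_u\alpha_{u'}]-4\delta=\E_v\big[\E[\alpha_u\mid v]^2\big]-4\delta\ge\alpha^2-4\delta .
\]
In the same way, the fraction of uncovered elements with no end in $T$ is at least $\E[\beta_u\beta_{u'}]-4\delta\ge\beta^2-4\delta$.

At most a $\delta$ fraction of the elements belong to $S$. An uncovered element outside $S$ is at distance at least $2$ from $S$. An uncovered element with no end in $T$ is at distance $3$ from $S$. The three bounds follow.
\end{proof}

\subsection{Wrapping Up}

Consider the objective $\sum_jd(j,S)^z$ for $z\in\{1,2\}$. Let $A=2^z-1$ and $B=3^z-2^z$. If the value is $1$, then Lemma~\ref{lem:yes} gives $\opt\le(1+O(\delta))n'$.

If the value is at most $\delta$, then any solution costs at least $(q_1+Aq_2+Bq_3)n'$. By Lemma~\ref{lem:no} and the Cauchy--Schwarz inequality,
\[
q_1+Aq_2+Bq_3\ge1+\frac{(2\alpha+\beta)^2}{4/A+1/B}-O(\delta)\ge1+\frac{9AB}{4(A+4B)}-O(\delta).
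\]
The main term is $29/20$ for $z=1$ and $227/92$ for $z=2$.

Next consider the top-$cn$ norm, where $n\le(1+\delta)n'$ is the total number of points. If the value is $1$, then $\opt\le(c+\delta)n$. Suppose the value is at most $\delta$, and let $n_t$ be the number of points at distance at least $t$ from $S$. The computation for $z=1$ gives $n_2+n_3\ge(\frac9{20}-O(\delta))n$. So the cost of $S$ is
\[
\sum_{t=1}^3\min\{cn,n_t\}\ge\min\{cn,n_1\}+\min\{cn,n_2+n_3\}\ge\Big(c+\min\Big\{c,\frac9{20}\Big\}-O(\delta)\Big)n .
\]
Taking $\delta$ small enough and applying Theorem~\ref{thm:lc} proves Theorem~\ref{thm:hard}.

\section{FPT Time Approximations for $k$-Means and the Top-$cn$ Norm}\label{sec:other}

In this section we prove Theorem~\ref{thm:other}.

\subsection{A $3$-Approximation for $k$-Means}

We run Algorithm~\ref{alg:main} with a $k$-means coreset and without witnesses or pairs. Every group is $G=\{i\}$, with $t_G=\ell_i$ and $\rho_i=r_i$. We set $c(j,i,f)=\max\{d(j,f),r_i\}$, use $c(j,i,f)^2$ in the LP objective, and round with $p=2/5$. This is the leader replacement of \cite{AL}, applied to squared distances.

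Here $\Delta^2\le\opt$, so by \eqref{eq:radius} the LP value is at most $(1+O(\eps))\opt$. We have $d(j,\ell_i)\le c(j,i,f)+r_i$ for all $f\in F_i$, so the proof of Lemma~\ref{lem:tail} applies unchanged.

Since $r_i\le c_a$, the function $P_a(\tau)^{h_a}$ is at most $(1-0.6/h_a)^{h_a}$ on $[c_a,2c_a)$. It is at most $M_2(h_a)$ on $[2c_a,3c_a)$, and it is zero afterwards. Hence, by Lemma~\ref{lem:numeric}(e),
\begin{align*}
\E[d(j,S)^2]&\le\sum_ax_a\int_0^\infty2\tau P_a(\tau)^{h_a}\,\mathrm d\tau\\
&\le\sum_ax_ac_a^2\Big(1+3(1-0.6/h_a)^{h_a}+5M_2(h_a)\Big)\le2.98\sum_ax_ac_a^2 .
\end{align*}
A small enough constant $\eps$ gives a $3$-approximation.

\subsection{A $(2+\eps)$-Approximation for the Top-$cn$ Norm}

We use the pivot sampling argument of \cite{DLP}, and simply open the pivots. Compute an $O(1)$-approximate $k$-median solution $S_0$ \cite{Arya}, and let $Z$ be its $k$-median cost. The sum of a nonnegative vector is at most $1/c$ times its top-$cn$ norm, so $Z=O(\opt/c)$. Sample $O(k\eps^{-2}\log n)$ points independently, choosing $j$ with probability $d(j,S_0)/Z$. Return the best set of at most $k$ points from $S_0$ and the sample. There are $(k\eps^{-1}\log n)^{O(k)}$ such sets, so this takes FPT time.

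Let $J$ be a cluster of an optimum solution, with center $o$ and average distance $\bar d$ to $o$. By Markov's inequality, $J'=\{j\in J:d(j,o)\le(1+\eps)\bar d\}$ has at least $\eps|J|/2$ points. If $\sum_{j\in J'}d(j,S_0)\ge\eps^2Z/k$, then the sample meets $J'$ with high probability. Otherwise some $j\in J'$ has $d(j,S_0)\le2\eps Z/(k|J|)$. In both cases there is a candidate point within distance $(1+\eps)\bar d+2\eps Z/(k|J|)$ of $o$.

Open one such point for every cluster. Replacing distances by their averages within clusters does not increase a symmetric norm. So the cost is at most $\opt+(1+\eps)\opt+2\eps Z=(2+O(\eps/c))\opt$. Rescaling $\eps$ completes the proof of Theorem~\ref{thm:other}.

\appendix
\section{Proof of Lemma~\ref{lem:numeric}}\label{app:numeric}

For $0<b\le1$ and $h>b$, the function $h\ln(1-b/h)$ has second derivative $-b^2/(h(h-b)^2)<0$. So it lies below its tangent at any $h_0>1$. That is, for all $h\ge1$,
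\begin{equation}\label{eq:tangent}
\Big(1-\frac bh\Big)^h\le\Big(1-\frac b{h_0}\Big)^h\exp\Big(\frac{b(h-h_0)}{h_0-b}\Big).
\end{equation}
(For $h=b=1$ the left side is zero.)

For a fixed $h_0$, substituting \eqref{eq:tangent} into $N$, $M_1$ and $M_2$ gives upper bounds $\bar N$, $\bar M_1$ and $\bar M_2$. Each is the exponential of an affine function of $h$, and hence is convex. The right sides of (a)--(d) are affine in $h$. So on any interval, it suffices to check these inequalities at the two endpoints, with $\bar N,\bar M_1,\bar M_2$ in place of $N,M_1,M_2$.

We use $h_0=2$ on $[1,2.2]$, $h_0=2.5$ on $[2.2,3]$, and $h_0=4$ on $[3,7]$. For $h\ge7$ we use $N\le e^{-0.8}$, $M_1\le0.8^7/e$ and $M_2\le0.6^7/e$. The resulting bounds, rounded up, are as follows.
\begin{center}
\begin{tabular}{cc|ccc|c}
$h_0$&$h$&$\bar N$&$\bar M_1$&$\bar M_2$&$\sigma(h-1)$\\\hline
$2$&$1$&$0.3081$&$0.1472$&$0.1104$&$0$\\
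$2$&$2.2$&$0.3714$&$0.1628$&$0.0865$&$0.042$\\
$2.5$&$2.2$&$0.3718$&$0.1629$&$0.0865$&$0.042$\\
$2.5$&$3$&$0.3979$&$0.1544$&$0.0652$&$0.07$\\
$4$&$3$&$0.3988$&$0.1548$&$0.0653$&$0.07$\\
$4$&$7$&$0.4440$&$0.0761$&$0.0102$&$0.21$\\
--&$\ge7$&$0.4494$&$0.0772$&$0.0103$&$\ge0.21$
\end{tabular}
\end{center}
Every row satisfies
\begin{align*}
\bar N+\bar M_2&\le0.465, & 1.8\bar N+1.2\bar M_2-0.75&\le\sigma(h-1),\\
\bar N+\bar M_1&\le0.558, & \bar N+\bar M_1&\le0.5+\sigma(h-1).
\end{align*}
These are inequalities (a)--(d).

For (e) on $[1,3]$, we apply \eqref{eq:tangent} with $h_0=2$ to both terms. The resulting convex bound is at most $3\cdot0.4561+5\cdot0.1104<1.93$ at $h=1$. It is at most $3\cdot0.5266+5\cdot0.0734<1.95$ at $h=3$. For $h\ge3$, the last three rows of the table give $M_2(h)\le0.0653$. So the left side of (e) is at most $3e^{-0.6}+5\cdot0.0653<1.98$. \qed

\end{document}
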